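# Spectral Splits in a Dense Neutrino Gas: the Adiabatic Result for Any Initial Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** When neutrinos are dense enough to refract each other, a slow decrease of their density exchanges whole portions of the flavour spectra. The edges of these portions, the spectral splits, follow from lepton number conservation only for the simplest spectra. We obtain the final spectrum for any uncorrelated initial state, any mixing angle and any decreasing density profile. We use the two-flavour, single-angle many-body Hamiltonian with no mean-field approximation, taking first the adiabatic limit and then the limit of many neutrinos. The answer is given by integrals of an algebraic function built from the initial polarizations. For spectra with several crossings, the splits are fixed by the values of a harmonic function at its saddle points.

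**Contents.** 1. Introduction. 2. The Dense Gas and its Final Spectrum. 3. Adiabatic Evolution. 4. Distances Measured by Chords. 5. Following the Eigenstates. 6. Positions of the Splits. 7. Concluding Remarks.

## 1. Introduction

Wolfenstein (1978) pointed out that forward scattering modifies neutrino oscillations, and Mikheyev and Smirnov (1985) found that a slowly falling density can convert one flavour into another almost completely. In the adiabatic limit the outcome depends only on the mixing angles at the two ends of the path. This is equation (7.11) of the review by Gelmini and Roulet (1995), with vanishing level crossing probability. Their section 9 discusses the same conversion in supernovae, where it can affect the explosion and the synthesis of heavy elements.

That result treats each neutrino separately. Close to a supernova core, however, neutrinos also refract each other (Pantaleone 1992). The flavour spectra can then be exchanged over energy intervals with sharp edges, called spectral splits (Duan *et al* 2006). What replaces the adiabatic formula for such a gas?

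So far there are partial answers. In the mean-field approximation, Raffelt and Smirnov (2007) located a single split by means of lepton number conservation. Dasgupta *et al* (2009) showed that realistic spectra, which cross several times, develop several splits. They attributed the positions to adiabatic invariants, but gave no general formula for them.

Beyond the mean field, the Hamiltonian is integrable (Pehlivan *et al* 2011). Birol *et al* (2018) solved its adiabatic evolution for a gas containing only $\nu_e$ and non-electron antineutrinos, which populates levels that never cross. Other flavour compositions have been followed numerically for small numbers of neutrinos (Cervia *et al* 2019, Patwardhan *et al* 2021).

Here we remove the restriction on the initial state. The result is equation (2.4). It contains the single split rule as a special case, and shows that in general no counting of lepton numbers can locate the splits.

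Section 2 defines the problem and states the result. Section 3 deals with level crossings. Section 4 contains a geometrical argument that turns upper bounds into equalities, and section 5 uses it to complete the proof. Section 6 gives explicit rules and examples.

## 2. The Dense Gas and its Final Spectrum

### 2.1. The Hamiltonian

We consider $n$ neutrinos and antineutrinos of two flavours, e and $x$, each described by a spin 1/2 in flavour space. They are grouped into $r$ energy bins with frequencies $\omega_1<\dots<\omega_r$. Here $\omega=\pm|\Delta m^2|/2E$, with the negative sign for antineutrinos.

The third axis is that of the mass eigenstates. Spin up is the heavier neutrino or the lighter antineutrino. The states $\nu_e$ and $\bar\nu_x$ point along a unit vector $\hat{\mathbf n}$, while $\nu_x$ and $\bar\nu_e$ point along $-\hat{\mathbf n}$. The third component of $\hat{\mathbf n}$ is $c=\cos2\theta$ for the inverted ordering and $c=-\cos2\theta$ for the normal one.

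Let $\mathbf S_j$ be the total spin of bin $j$, and $\mathbf S=\sum_j\mathbf S_j$. The single-angle Hamiltonian is (Pehlivan *et al* 2011)

$$H(\mu)=\sum_j\omega_jS_j^3+\frac{\mu}{n}\,\mathbf S^2, \tag{2.1}$$

where $\mu$ is proportional to $G_F$ times the neutrino density. We take $\mu=\mu(t/T)$, where $\mu(\tau)$ is any continuously differentiable function that decreases strictly from a finite $\mu_0$ at $\tau=0$ to zero at $\tau=\infty$. The adiabatic limit is $T\to\infty$.

The initial state is a product of one-particle states, pure or mixed. The bins and $\mu_0$ are kept fixed as $n$ grows, and

$$\frac2n\langle\mathbf S_j\rangle\to\mathbf p_j\ne0,\qquad P\equiv\sum_jp_j^3 .$$

We want the final values of $f_j=2S_j^3/n$, which give the populations of the mass eigenstates in each bin.

### 2.2. The Result

From the initial data we form the rational function

$$Q(z)=\Big(\frac{\mathbf e_3}{\mu_0}+\sum_j\frac{\mathbf p_j}{z-\omega_j}\Big)^2, \tag{2.2}$$

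where the square involves no complex conjugation. The frequencies cut the real axis into open intervals $I_0,\dots,I_r$, numbered from the left. We define

$$d(a,b)=\frac1\pi\inf_\gamma\int_\gamma\big|\,{\rm Im}(\sqrt Q\,dz)\big|, \tag{2.3}$$

where $\gamma$ runs from $I_a$ to $I_b$ through the upper half-plane. The sign of the square root is irrelevant.

*In the limit $T\to\infty$ followed by $n\to\infty$, the final populations converge in probability, and for every $k$*

$$f_{k+1}+\dots+f_r\;\to\;d(0,r)-\max\{d(0,k),\;d(k,r)-P\}. \tag{2.4}$$

No condition is imposed on the spacing of the frequencies, on the number of spectral crossings or on the stability of the initial state.

The function $Q$ is the square of the Lax vector of the classical problem (see e.g. Fiorillo and Raffelt 2023). Its periods are known to be action variables, and to govern the Bethe roots semiclassically in related models (Babelon and Talalaev 2007, Babelon and Douçot 2015). What is needed here is the identity of the quantum numbers that connect finite density to zero density. We also need it for flavour eigenstates, where $Q$ can have double zeros and the usual quantization on regular tori does not apply.

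## 3. Adiabatic Evolution

### 3.1. Conserved Quantities

The magnitudes $s_j$ of the spins $\mathbf S_j$ are conserved, so we may work at fixed $s_j$. The operators

$$K_j=S_j^3+\frac{2\mu}{n}\sum_{k\ne j}\frac{\mathbf S_j\cdot\mathbf S_k}{\omega_j-\omega_k} \tag{3.1}$$

commute with each other (Gaudin 1976), and $H=\sum_j\omega_jK_j+{\rm const}$.

At $\mu=0$ their joint eigenstates are labelled, without degeneracy, by the eigenvalues $m=(m_1,\dots,m_r)$ of the $S_j^3$. Apply Rellich's theorem (Kato 1976) to a generic real combination of the $K_j$. It continues these states into an orthonormal basis $|m;\mu\rangle$ of joint eigenstates, analytic for all real $\mu$. Two different states have different joint eigenvalues, except at isolated values of $\mu$. The total third component $M=\sum_jm_j$ is constant along each branch.

### 3.2. Level Crossings

The energies do cross, and two of them may even coincide for all $\mu$. Neither circumstance produces transitions.

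Expand the state in the basis $|m;\mu\rangle$ and remove the dynamical phases. Two branches $a$ and $b$ are then coupled by

$$\frac{d\mu}{d\tau}\,\langle a|\partial_\mu b\rangle\exp\Big[iT\int_0^\tau(E_a-E_b)\,d\tau'\Big]. \tag{3.2}$$

The prefactor is integrable on $[0,\infty)$. If $E_a-E_b$ is not identically zero, it has finitely many zeros in $[0,\mu_0]$. The integral of (3.2) then tends to zero as $T\to\infty$, uniformly in its upper limit, by the Riemann–Lebesgue lemma.

Suppose instead that $E_a\equiv E_b$ with $a\ne b$. Differentiating $[K_j,H]=0$ with respect to $\omega_j$ gives

$$[\partial_{\omega_j}K_j,H]+[K_j,S_j^3]=0 .$$

Identities of this kind underlie the solvable time-dependent models of Sinitsyn *et al* (2018). The first term vanishes between $a$ and $b$. Choose $j$ so that the eigenvalues $k_j^a$ and $k_j^b$ of $K_j$ differ. Then $\langle a|S_j^3|b\rangle=0$. Since $\mu\,\partial_\mu K_j=K_j-S_j^3$, we obtain

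$$(k_j^b-k_j^a)\langle a|\partial_\mu b\rangle=\langle a|\partial_\mu K_j|b\rangle=0 .$$

The coupling (3.2) therefore vanishes, for all $\mu$ by continuity.

An integration by parts and Gronwall's inequality now show that each amplitude changes only by a phase when $T\to\infty$. Hence the probability of ending with the labels $m$ equals the initial probability of the eigenstate $|m;\mu_0\rangle$.

### 3.3. The Populated Eigenstates

With $h=n/2\mu$, the conserved quantities are collected in

$$\Big(h\,\mathbf e_3+\sum_j\frac{\mathbf S_j}{z-\omega_j}\Big)^2=h^2+\sum_j\Big[\frac{s_j(s_j+1)}{(z-\omega_j)^2}+\frac{2hK_j}{z-\omega_j}\Big]. \tag{3.3}$$

We call $u(z)$ the eigenvalue of (3.3) on $|m;\mu\rangle$.

In a product state, each component of $2\mathbf S_j/n$ has norm at most 1 and variance at most $1/n$. Polynomials in these components thus converge in mean square to their values on the $\mathbf p_j$. Consequently, at $\mu=\mu_0$ and in probability,

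$$\frac{2s_j}{n}\to|\mathbf p_j|,\qquad\frac{2M}{n}\to P,\qquad\frac{4u(z)}{n^2}\to Q(z). \tag{3.4}$$

The last limit holds coefficient by coefficient. It remains to prove (2.4), with $f_j=2m_j/n$, for an arbitrary sequence of eigenstates satisfying (3.4).

## 4. Distances Measured by Chords

### 4.1. Chord Distances

Mark finitely many points on a circle, and call the arcs between consecutive points *gaps*. Draw chords with positive weights between gaps, in such a way that no two chords have four distinct, alternating ends. The *chord distance* $\delta$ between two points is the total weight of the chords that separate them. We call its values on neighbouring points the *sides*.

Any four points in cyclic order satisfy

$$\delta_{13}+\delta_{24}=\max\{\delta_{12}+\delta_{34},\;\delta_{14}+\delta_{23}\}. \tag{4.1}$$

This is the tropical Ptolemy relation (see e.g. Fock and Goncharov 2007). To check it, note that the four points define four arcs. A chord with ends on the same or adjacent arcs contributes equally to the three sums. A chord joining opposite arcs contributes twice its weight to the left side and to one of the sums on the right. Only one pair of opposite arcs can be joined.

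### 4.2. Rigidity

We shall use the following property repeatedly.

*Let $\delta'$ be a chord distance, and let $\delta$ be a symmetric function obeying (4.1). If $\delta\le\delta'$ and both have the same sides, then $\delta=\delta'$.*

We argue by induction on the number of points. For three or fewer there is nothing to prove.

For more points, there is a gap whose chords, in the system defining $\delta'$, lead only to adjacent gaps. In fact, among the chords joining non-adjacent gaps, take one that cuts off the fewest gaps. Any gap that it cuts off has the required property. If there is no such chord, any gap will do.

Let this gap lie between points 2 and 3, and let 1 and 4 be their other neighbours. No chord joins the arcs (23) and (41). Therefore

$$\delta'_{13}+\delta'_{24}=\delta'_{12}+\delta'_{34}=\delta_{12}+\delta_{34}\le\delta_{13}+\delta_{24}.$$

Together with $\delta\le\delta'$, this gives $\delta_{13}=\delta'_{13}$.

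If point 2 is deleted, the sides still agree, so the two functions coincide on the remaining points. Finally, (4.1) applied to $1,2,3,x$ expresses the distance from 2 to any other point $x$ in terms of distances already known to agree.

### 4.3. The Distance Defined by $Q$

The curves on which ${\rm Im}(\sqrt Q\,dz)=0$ are called *leaves*. We need two standard facts about them (Strebel 1984).

- In a simply connected domain where $Q$ is holomorphic, no leaf is closed or recurrent, and a curve transverse to the leaves meets each of them at most once.
- For rational $Q$, the finitely many leaves issuing from its zeros cut such a domain into bands of parallel leaves running between poles, infinity included.

In our case $Q\ge0$ on the real axis, so each $I_k$ consists of leaves and zeros. Near $\omega_j$ we have $Q\simeq\mathbf p_j^2/(z-\omega_j)^2$, and the leaves are radial. For $|z|\ge R$, with $R$ large, $\sqrt Q=1/\mu_0+P/z+O(z^{-2})$, and they are nearly horizontal.

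Add a marked point $*=iY$, with $Y\gg R$. The marked points are now $0,1,\dots,r,*$, and the gaps are $\omega_1,\dots,\omega_r,+\infty,-\infty$. A path must cross each band that separates its ends. It can avoid all the other bands, because motion along leaves costs nothing. Thus $d$ is a chord distance, with the widths of the bands as weights.

Its sides are measured on transverse curves, namely small semicircles around the $\omega_j$ and distant vertical segments. They are

$$d(j-1,j)=|\mathbf p_j|,\qquad d(r,*)=\Lambda,\qquad d(0,*)=\Lambda-P, \tag{4.2}$$

where $\Lambda=\pi^{-1}{\rm Im}\int_R^{iY}\sqrt Q\,dz$, taken within $|z|\ge R$.

Applying (4.1) to $0,k,r,*$, we find

$$d(r,*)-d(k,*)=d(0,r)-\max\{d(0,k),\;d(k,r)-P\}. \tag{4.3}$$

## 5. Following the Eigenstates

### 5.1. The Net of an Eigenstate

We use the following theorem, which is the $\mathfrak{gl}_2$ case of the results of Mukhin, Tarasov and Varchenko (2008), written in the normalization (3.3). For every joint eigenstate and $h>0$, the equation $\psi''=u\psi$ has the solutions

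$$\psi_\pm=e^{\pm hz}\,q_\pm(z)\prod_j(z-\omega_j)^{-s_j}, \tag{5.1}$$

where $q_\pm$ are monic polynomials of degree $\sum_js_j\pm M$. These polynomials are unique, and hence real.

Consider the ratio

$$\varphi=\psi_+/\psi_-=e^{2hz}q_+/q_- . \tag{5.2}$$

Since the Wronskian is constant, $\varphi$ is locally one-to-one away from the $\omega_j$. At $\omega_j$ the exponents of the equation are $-s_j$ and $s_j+1$, so $\varphi$ has local degree $2s_j+1$.

The points of the upper half-plane where $\varphi$ is real form disjoint smooth curves, whose ends lie at the $\omega_j$ or at infinity. We call this set the *net*, and the regions between its curves the *faces*. Nets were introduced for rational functions by Eremenko and Gabrielov (2002), and extended to multiple critical points by Eremenko *et al* (2006). Their constancy under deformations is central to that work. We prove below the version needed for (5.2).

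All critical values of $\varphi$ are real or infinite, and its only asymptotic values are 0 and $\infty$. So $\varphi$ is an unbranched covering over each open half-plane, and is one-to-one on each face. Each curve of the net divides the upper half-plane, so the adjacency graph of the faces is a tree.

This gives a way of counting. Take a simple path that starts on the real axis, along which $|\varphi|$ is constant and $\arg\varphi$ is monotonic. Each complete passage through a face covers a whole semicircle of values. The path therefore cannot return to a face, and *every curve that it crosses separates its ends*. The same holds with $\varphi$ replaced by a real Möbius transform of it.

For $|z|\ge R$, with $R$ large enough, $\varphi'/\varphi$ is close to $2h$. We choose the branch of $\arg\varphi$ that vanishes at $z=R$, and then it equals $2\pi M$ at $z=-R$. For large integers $\ell$, the curves $\arg\varphi=\ell\pi$ run from $-\infty$ to $+\infty$. Place $*=iY$ between the curves $\ell$ and $\ell+1$, moving it slightly if it lies on the net.

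Let $N(a,b)$ be the number of curves of the net that separate two marked points. It is a chord distance. Its sides follow from the counting rule, applied to a small level curve of $|\varphi-\varphi(\omega_j)|$ around $\omega_j$ (of $|1/\varphi|$ at a pole) and to distant level curves of $|\varphi|$:

$$N(j-1,j)=2s_j,\qquad N(r,*)=\ell,\qquad N(0,*)=\ell-2M. \tag{5.3}$$

Raising $*$ adds the same number to all the $N(k,*)$.

### 5.2. Independence of the Density

Keep $n$ fixed and follow one branch $|m;\mu\rangle$. A limit of normalized polynomial solutions is again a solution, and its degree is fixed by the behaviour at infinity. Thus $q_\pm$ depend continuously on $\mu$.

At a given $\mu$, join $a$ to $b$ by a path that meets the net transversally at exactly $N(a,b)$ points. For nearby $\mu'$ the same path has the same number of intersections, so $N_{\mu'}\le N_\mu$. The sides (5.3) do not change. By section 4.2, $N_{\mu'}=N_\mu$. It follows that $N(r,*)-N(k,*)$ is the same for all $\mu>0$.

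We evaluate it at small $\mu$, that is, at large $h$. The function $\chi=e^{-hz}\psi_+$ satisfies $\chi''+2h\chi'=(u-h^2)\chi$. Dividing by $2h$ and using (3.3), we obtain in the limit

$$\chi'/\chi=\sum_j\frac{m_j}{z-\omega_j}.$$

The same argument applies to $\psi_-$. Hence $q_\pm\to\prod_j(z-\omega_j)^{s_j\pm m_j}$.

Outside small discs around the $\omega_j$ we then have $\varphi'/\varphi=2h+O(1)$. At a point of $I_k$ outside these discs, $\arg\varphi=2\pi\sum_{j>k}m_j$. The level curve of $|\varphi|$ through that point is nearly vertical, and $\arg\varphi$ increases along it until it reaches the face of $*$. The counting rule gives $N(k,*)=\ell-2\sum_{j>k}m_j$.

We conclude that, for every eigenstate and at every density,

$$2(m_{k+1}+\dots+m_r)=N(r,*)-N(k,*). \tag{5.4}$$

This identity is exact at finite $n$. It reads the final populations off the eigenvalue $u(z)$ at the initial density.

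### 5.3. Many Neutrinos

Take now a sequence of eigenstates at $\mu_0$ that satisfies (3.4). We shall show that $N/n\to d$.

We need the WKB approximation with its error bound (Olver 1974, chapter 6, theorem 11.1). In a simply connected domain where $u$ is holomorphic and non-zero, there are solutions

$$u^{-1/4}\exp\Big(\pm\int\sqrt u\,dz\Big)(1+\epsilon_\pm),\qquad|\epsilon_\pm|,\ |u^{-1/2}\epsilon_\pm'|\le e^{\mathcal V}-1 . \tag{5.5}$$

Here $\mathcal V=\int|u^{-1/4}(u^{-1/4})''|\,|dz|$. The integral runs from a fixed base point, possibly at infinity, along any path on which ${\rm Re}(\pm\int\sqrt u\,dz)$ does not decrease.

*The sides.* At large $|z|$ we have $u=h^2[1+O(1/|z|)]$, uniformly in $n$. A distant point of the closed upper half-plane can be reached from $\pm\infty$ by following a high level curve of ${\rm Im}\int\sqrt u\,dz$ and then descending along a level curve of its real part. On these paths $\mathcal V=O(1/n)$.

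The two solutions (5.5) so obtained decay at $\mp\infty$, and are therefore multiples of $\psi_\pm$. Thus

$$\log\varphi=2\int\sqrt u\,dz+{\rm const}+O(1/n)$$

for $|z|\ge R$, and $\varphi'/\varphi$ is close to $2h$ there. This shows that $R$ and $Y$ can be chosen independently of $n$, and that $\ell/n\to\Lambda$. Comparing (5.3) with (4.2), the sides of $N/n$ converge to those of $d$.

*An upper bound.* Consider a small rectangle in the coordinate $w=\int\sqrt Q\,dz$, away from the zeros and poles of $Q$. Using base points on its left and right, (5.5) provides two exact solutions whose ratio is $e^{n\tilde w}$, where $\tilde w\to w$ uniformly together with its derivative. Since $\varphi$ is a Möbius transform of this ratio, the net lies in the preimage under $e^{n\tilde w}$ of a single circle or line.

Join two points of the rectangle by a horizontal and a vertical segment in the coordinate $\tilde w$.

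- The horizontal segment maps one-to-one into a ray, and so meets at most two curves of the net.
- A vertical segment of length $\lambda$ winds $n\lambda/2\pi$ times around a circle, and so meets at most $n\lambda/\pi+2$ curves.

A segment contained in the net meets only one curve. A part that dips below the real axis can be reflected back, because $\varphi$ is real.

In (2.3) we may restrict $\gamma$ to paths that avoid the zeros of $Q$. Such a path splits into finitely many pieces of the kind just considered, whose number does not depend on $n$. Every separating curve must be met, so

$$\limsup_{n\to\infty}N(a,b)/n\le d(a,b) \tag{5.6}$$

for all pairs of marked points.

*The conclusion.* Any limit point of $N/n$ obeys (4.1), is bounded above by $d$, and has the same sides as $d$. By section 4.2 it equals $d$. Inserting this into (5.4) and using (4.3), we obtain (2.4), which completes the proof.

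Notice that no estimate near the zeros of $Q$ was required. This is why unstable initial states need no separate treatment.

## 6. Positions of the Splits

### 6.1. Flavour Eigenstates

Suppose the gas is emitted in flavour eigenstates, so that $\mathbf p_j=g_j\hat{\mathbf n}$. The number $g_j$ is the excess of $\nu_e$ over $\nu_x$ in the bin, or of $\bar\nu_x$ over $\bar\nu_e$, divided by $n$. Define

$$F_k=\sum_{j>k}g_j,\qquad G=F_0,$$

$$V(z)=\frac1\pi\Big[\frac{c}{\mu_0}\,{\rm Im}\,z+\sum_jg_j\arg(z-\omega_j)\Big]. \tag{6.1}$$

The function $V$ is harmonic and equals $F_k$ on $I_k$. There are two cases in which $Q$ is a perfect square and the leaves are the level curves of $V$.

*(i) Vanishing mixing angle.* Here $c=\pm1$ and $\mu_0$ is arbitrary. This is the usual model for mixing suppressed by ordinary matter, whose potential then commutes with (2.1). The point $*$ lies at a large level $F_*$ with the sign of $c$.

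*(ii) Large initial density.* Here $\theta$ is arbitrary, and we let $\mu_0\to\infty$ in (2.4), dropping the first term of (6.1).

To justify this limit, let $d_\infty$ be the distance (2.3) with $1/\mu_0=0$. It is a chord distance on $0,\dots,r$, with sides $|g_j|$ and $d_\infty(0,r)=|G|$. Fixed paths show that $\limsup d\le d_\infty$. If $G\ne0$, a large semicircle is transverse to the leaves for all large $\mu_0$, and so $d(0,r)\to|G|$. If $G=0$, the upper bound gives the same conclusion. Section 4.2 then yields $d\to d_\infty$.

The level curves that reach infinity now have $V$ between 0 and $G$. Since $P=cG$, equation (4.3) continues to hold if $*$ is placed among their ends at the level

$$F_*=\tfrac12\,(G+c\,|G|).$$

In both cases, therefore,

$$f_k=D_k-D_{k-1}, \tag{6.2}$$

where $D_k$ is the least total variation of $V$ along a path from $I_k$ to $*$. The ends of the level curves can be read from the cyclic list $F_0,\dots,F_r,F_*$. There is one end for each time this list passes through a given level.

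### 6.2. One Maximum

If the cyclic list has one maximum and one minimum, each level has at most one curve. Then

$$D_k=|F_k-F_*|. \tag{6.3}$$

The final spectrum is $f=g$ where $F<F_*$, and $f=-g$ where $F>F_*$. This is the split fixed by lepton number conservation. It covers the state of Birol *et al* (2018), for which all $g_j>0$. It also shows that the rule of Raffelt and Smirnov (2007) for a gas of $\nu_e$ and $\bar\nu_e$ holds in the many-body problem.

### 6.3. Several Maxima

Suppose the list has two maxima and two minima, and that

$$\frac{c}{\mu_0}+\sum_j\frac{g_j}{z-\omega_j}=0 \tag{6.4}$$

has a root $z_s$ in the upper half-plane. This root is a saddle point of $V$. We write $V_s=V(z_s)$, and take the generic case in which $V_s$ differs from all the $F_k$.

Four level lines leave $z_s$ and reach the four ends at the level $V_s$. They divide the half-plane into sectors where $V$ is alternately above and below $V_s$. Within a sector each level has a single curve, and passing from one sector to another requires reaching $V_s$. Hence

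$$D_k=\begin{cases}|F_k-F_*|&\text{if }I_k\text{ is in the sector of }*,\\[2pt]|F_k-V_s|+|V_s-F_*|&\text{otherwise.}\end{cases} \tag{6.5}$$

New splits thus appear where the cumulative spectrum equals the saddle value $V_s$. In case (ii), the triple-crossed spectra of Dasgupta *et al* (2009) have a list of this type. Equations (6.2) and (6.5) then give all their splits from one complex root of (6.4), whenever such a root exists. For more complicated spectra one uses (2.4) directly.

*Three bins.* Take $(g_1,g_2,g_3)=(g,-g,g)$ with $g>0$, in case (ii) with $c=1$. Let $a=(\omega_2-\omega_1)/(\omega_3-\omega_1)$, and rescale the frequencies to $0,a,1$. Equation (6.4) becomes $z^2-2az+a=0$, so

$$z_s=a+i\sqrt{a(1-a)},\qquad V_s=\frac{2g}{\pi}\arccos\sqrt a .$$

From (6.5), $(D_0,\dots,D_3)=(0,\,g,\,2g-2V_s,\,g)$. The final spectrum is

$$f_1=g,\qquad f_2=-f_3=\frac{2g}{\pi}\arcsin(2a-1). \tag{6.6}$$

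All these gases have the same lepton numbers in the same order, yet the outcome varies continuously with $a$. The rule (6.3) would have predicted no conversion at all.

This example can be checked independently. Three classical unit spins with a unit sum form a rhombus. Its diagonals are $x=|\mathbf S_1+\mathbf S_2|$ and $|\mathbf S_2+\mathbf S_3|=\sqrt{4-x^2}\,|\sin(\alpha/2)|$, where $\alpha$ is the angle conjugate to $x$. On the orbit through the initial state, their squares are in the ratio $a:(1-a)$. The action, namely the mean of $x$ over $\alpha$, is $(4/\pi)\arcsin\sqrt a$. This equals $(f_1+f_2)/g$.

*The symmetric box.* Dasgupta *et al* (2009) considered the spectrum $g(\omega)={\rm sgn}(\omega)/W$ for $|\omega|<W/2$, in the inverted ordering and at finite $\mu_0$. This is case (i) with $c=1$. As the bins are made finer, the root of (6.4) tends to $i\kappa$, where

$$\frac{W}{\mu_0}=\ln\Big(1+\frac{W^2}{4\kappa^2}\Big).$$

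Integrating along the imaginary axis gives $V_s=F(0)-\pi^{-1}\arctan(2\kappa/W)$, with $F(\omega)=F(0)-|\omega|/W$. By (6.5), the spectrum is reversed where $F>V_s$, that is, for

$$|\omega|<\frac W\pi\arcsin\big(e^{-W/2\mu_0}\big). \tag{6.7}$$

The exchange is complete for $\mu_0\gg W$ and exponentially narrow for $\mu_0\ll W$. Equation (6.7) gives its width at every density.

## 7. Concluding Remarks

Adiabatic conversion of independent neutrinos is insensitive to the shape of the density profile. We have shown that the same is true of a self-interacting gas, and have found the final spectrum for every uncorrelated initial state. Lepton number conservation determines the answer only for the simplest spectra. In general one also needs the complex zeros of the Lax function.

In the cases of sections 6.2 and 6.3, a bin that is initially of one flavour ends asymptotically in a mass eigenstate unless it contains a split. The one-particle entanglement entropy is then confined to the splits, in agreement with the numerical findings of Patwardhan *et al* (2021).

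The result has definite limits. It concerns two flavours and the single-angle Hamiltonian, with ordinary matter included only at vanishing mixing. It does not address the instabilities that appear once the angular and spatial symmetries are relaxed.

The order of the limits also matters. We have not estimated how large $T$ must be at a given $n$, and we have not proved that mean-field evolution gives (2.4). At exactly $\theta=0$ it does not, since there the mean field remains at rest, while the many-body state evolves. Whether any small perturbation restores (2.4) in the mean-field equations remains open here, as does the extension to three flavours.
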